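\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\No}{\mathbf{No}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf 0}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}

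\title[Uniqueness of maximal Hardy fields]{Random reals and the uniqueness of maximal Hardy fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aschenbrenner, van den Dries and van der Hoeven proved that, under the Continuum Hypothesis, all maximal Hardy fields are isomorphic. We show that their conclusion also holds after adding $\kappa$ random reals to $L$, for every $\kappa$ of uncountable cofinality, and that it fails in other ccc extensions. It is therefore independent of ZFC, whatever value above $\aleph_1$ is given to the continuum. The main step identifies names for germs with measurable functions and uses exchangeability to show that certain types in fields of germs are countably generated.
\end{abstract}

\maketitle

\section{Introduction}

We use forcing with measure algebras to study whether there is, up to isomorphism, only one maximal Hardy field.

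A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions which is closed under differentiation. It is ordered by eventual domination, and by Zorn's Lemma it is contained in a maximal one. Confirming conjectures from \cite{ICM}, Aschenbrenner, van den Dries and van der Hoeven proved that all maximal Hardy fields are elementarily equivalent (\cite{Max}) and that they have no countable gaps (\cite{Gaps}). They deduced that, under the Continuum Hypothesis (CH), each of them is isomorphic to the ordered differential field $\No(\omega_1)$ of surreal numbers of countable length, with the derivation of \cite{BM}.

The role of CH was left open. In particular, Aschenbrenner and van den Dries ask in \cite{AD} whether it is consistent that there are non-isomorphic maximal Hardy fields. Experience suggests that uniqueness should be equivalent to CH, as it is for ultrapowers of $\bbR$ over $\bbN$ (\cite{Dow}). Our main result shows that it puts no bound at all on the continuum.

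Let $\bbA_\kappa$ be the measure algebra of $\{0,1\}^\kappa$, and consider the following assumption.
\begin{itemize}
\item[$(*)_\kappa$] CH holds, $\kappa$ has uncountable cofinality, and every singular $\mu<\kappa$ of countable cofinality satisfies $\mu^{\aleph_0}=\mu^+$ and $\square_\mu$.
\end{itemize}
It implies $\kappa^{\aleph_0}=\kappa$. For $\kappa=\aleph_n$ with $1\le n<\omega$ it is just CH, and in $L$ it holds for all $\kappa$ of uncountable cofinality.

\begin{thm}\label{T.unique}
Assume $(*)_\kappa$. Then $\bbA_\kappa$ forces that $2^{\aleph_0}=\kappa$ and that every maximal Hardy field is isomorphic to $\No(\omega_1)$ as an ordered differential field. The same holds for maximal smooth and maximal analytic Hardy fields.
\end{thm}

The opposite direction is much easier, and it answers the question from \cite{AD}.

\begin{thm}\label{T.many}
If $\kappa^{\aleph_0}=\kappa\ge\aleph_2$, then in some ccc extension $2^{\aleph_0}=\kappa$ and every regular uncountable $\lambda\le\kappa$ is the cofinality of a maximal Hardy field.
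\end{thm}

\begin{coro}\label{C.independent}
Assume $V=L$ and let $\kappa\ge\aleph_2$ have uncountable cofinality. There are two ccc extensions with $2^{\aleph_0}=\kappa$ such that the statement `all maximal Hardy fields are isomorphic' is true in one and false in the other.
\end{coro}

Our approach to Theorem~\ref{T.unique} comes from the work of Farah and Vaccaro \cite{FV}. They identify the names for elements of a metric structure with the measurable functions into it, and use this to translate questions about isomorphism and saturation between a random extension and the ground model. We apply the same translation to germs. A name for a Hardy field becomes a set of random germs. This set is not definable and need not have any symmetries, but reflection into elementary submodels finds exchangeable arrays inside it. This yields the following theorem of ZFC, in which types are those of real closed fields.

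\begin{thm}\label{T.types}
Let $G\subseteq\bbA_\kappa$ be generic and let $H\in V[G]$ be a field of germs of continuous functions, or the field $\No(\omega_1)$. In $V$, let $M_1,\dots,M_k$ be countably closed elementary submodels of a large $\cH_\theta$ which contain $\kappa$ and a name for $H$, and such that $M_l\in M_i$ whenever $l<i$. Then the type of any countable tuple from $H$ over
\[
H\cap(M_1[G]\cup\dots\cup M_k[G])
\]
is implied by its restriction to some countable subset.
\end{thm}

The closest earlier results concern Cohen reals. Woodin \cite{Woodin} embedded a suitable ultrapower of $\bbR$ into a field of power series after adding $\aleph_2$ Cohen reals, by arranging that only countable cuts have to be filled. Dumas \cite{Dumas1,Dumas2} reached $\aleph_3$ with gap-2 morasses, for structures whose names respect the morass maps. The case $k=1$ of Theorem~\ref{T.types} is an analog of Woodin's property, and it suffices for $\kappa=\aleph_2$. Larger values of $\kappa$ need the general case, where one has to control algebraic combinations of germs coming from different models. The resulting recursion runs along a variant of the Davies trees of \cite{SS}, which Brian and Dow \cite{BD} used to build automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ in Cohen models.

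\subsection*{Summary of the paper}
Section~\ref{S.prelim} collects the results that we quote and constructs the sequence of elementary submodels. Section~\ref{S.arrays} contains the probabilistic argument and does not use forcing. Theorem~\ref{T.types} is proved in Section~\ref{S.names}, and Theorems~\ref{T.unique} and~\ref{T.many} in Section~\ref{S.Hardy}. We close with some questions in Section~\ref{S.concluding}.

\section{Preliminaries}\label{S.prelim}

\subsection{Types in ordered fields}\label{S.types}
The notation $\tp$ always refers to the language of ordered rings, and types are computed in a sufficiently saturated and homogeneous real closed extension of the field at hand. Tuples may be countably infinite. We write
\[
\tp(b/B)\vdash\tp(b/C)
\]
if every tuple with the same type as $b$ over $B$ has the same type as $b$ over $C$. By compactness, this holds if and only if
\begin{equation}\label{eq.implies}
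\begin{gathered}
\text{for each $\varphi(x,c)\in\tp(b/C)$ there is $\psi(x,d)\in\tp(b/B)$}\\
\text{such that $\forall x\,(\psi(x,d)\to\varphi(x,c))$ is true.}
\end{gathered}
\end{equation}
By o-minimality, the type of a single element over a set is determined by its position relative to the definable closure of that set.

Let $\cX$ be the Polish space $C([0,\infty))$. A family in $\cX$ is \emph{comparable} if every integer polynomial in its members is eventually positive, eventually negative, or eventually zero. This happens exactly when their germs lie in a common field of germs. Comparability is a Borel property of countable tuples. By Tarski's quantifier elimination, so is the satisfaction of a given formula by a comparable tuple. Hence \eqref{eq.implies} is a Borel property of countable comparable tuples $(b,B,C)$.

To handle $\No(\omega_1)$ at the same time, we also allow $\cX$ to be the space $\No(\alpha)$ of sign sequences of length less than a countable $\varepsilon$-number $\alpha$. This is a subfield of $\No(\omega_1)$ by \cite{DE}, and we regard all families in it as comparable. Its operations are Borel, with an absolute definition. Indeed, their graphs are analytic in a code for~$\alpha$: a value is witnessed by a countable subset of $\No(\alpha)$, closed under initial segments, with operations satisfying Conway's recursive equations. The previous paragraph therefore applies to these spaces too.

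\subsection{Closed $H$-fields}
We refer to \cite{ADH} for $H$-fields, a class of ordered valued differential fields. An $H$-field is \emph{closed} if it is Liouville closed, $\omega$-free and newtonian. If its constant field is $\bbR$, then its valuation ring is the convex hull of $\bbQ$. We only need the two theorems below.

\begin{theorem}[{\cite[Chapter 16, in particular Theorem 16.0.1 and \S16.4]{ADH}}]\label{T.QE}
The theory of closed $H$-fields is model complete. It eliminates quantifiers once we add symbols for the multiplicative inverse and for two definable, downward closed sets $\Lambda$ and $\Omega$. In this language, every substructure $E$ of a closed $H$-field is contained in a closed $H$-field $E^*$ such that every embedding of $E$ into a closed $H$-field extends to $E^*$.
\end{theorem}

Call a closed $H$-field \emph{rich} if it has small derivation, its constant field is $\bbR$, and it is $\eta_1$. The last condition means that for all countable subsets $A<B$ there is $h$ with $A<h<B$.

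\begin{theorem}\label{T.rich}\leavevmode
\begin{enumerate}
\item Maximal Hardy fields \textup{(\cite{Max,Gaps})}, maximal smooth and maximal analytic Hardy fields \textup{(\cite{Max,AD})}, and $\No(\omega_1)$ \textup{(\cite{Surreal})} are rich.
\item\label{i.bf} If $H$ and $K$ are rich, then the isomorphisms between countable closed $H$-subfields of $H$ and of $K$ form a nonempty back-and-forth system \textup{(\cite{Gaps})}.
\end{enumerate}
\end{theorem}

A partial map between closed $H$-fields is \emph{elementary} if it preserves all formulas in the language of ordered valued differential fields.

\begin{corollary}\label{C.homogeneous}
Let $H$ and $K$ be rich. The empty map from $H$ to $K$ is elementary, and every countable elementary map from $H$ to $K$ extends to an elementary map defined at any given $h\in H$.
\end{corollary}

\begin{proof}
The maps in Theorem~\ref{T.rich}.\ref{i.bf} are elementary by model completeness. It thus suffices to show that every countable elementary map $f$ extends to one of them. We may assume that the domain of $f$ is a differential subfield $E$. Then $E^*$ embeds over $E$ into a countable elementary submodel of $H$, and $f$ extends to an embedding of $E^*$ into $K$.
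\end{proof}

\subsection{Forcing with measure algebras}
Give $\{0,1\}^\kappa$ the product measure and let $\dot r$ be the $\bbA_\kappa$-name for its generic element. A \emph{section} is a Borel function $b\colon\{0,1\}^S\to\cX^\bbN$, where $S\subseteq\kappa$ is a countably infinite set, called the \emph{support} of $b$. We regard $b$ as a random variable on $\{0,1\}^\kappa$, and we write $b(\dot r)$ for the name of its value at $\dot r$.

The following is the correspondence of \cite[Lemma 3.1]{FV} in the case of a Polish space. In this case it goes back to Solovay \cite{Solovay}, and it applies to all Borel properties.

\begin{lemma}\label{L.names}
Every $\bbA_\kappa$-name for an element of $\cX^\bbN$ is forced to be equal to $b(\dot r)$ for some section $b$. Given sections $b_n$, for $n\in\bbN$, the sequence $(b_n(\dot r))_n$ is forced to have a given Borel property if and only if $(b_n)_n$ has it almost surely.
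\end{lemma}

By the ccc, every name for a sequence in $\No(\omega_1)$ is a name for a sequence in some fixed $\No(\alpha)$, so it is also represented by a section.

\subsection{Stacks of elementary submodels}
Fix a regular $\theta$ much larger than $\kappa$, and let $\cH_\theta$ be the family of sets hereditarily of size less than $\theta$. A \emph{good model} is an elementary submodel of $\cH_\theta$ closed under countable sequences. It contains all reals and all countable ordinals, and a section belongs to it if and only if its support is included in it.

\begin{definition}
A \emph{stack over $x$} is a finite, possibly empty, sequence $M_1,\dots,M_k$ of good models containing $x$ such that $M_l\in M_i$ whenever $l<i$. A set is \emph{$\sigma$-stacked over $x$} if it is the union of an increasing sequence $(U_n)_{n\in\bbN}$, where each $U_n$ is the union of a stack over $x$.
\end{definition}

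The next lemma is a variant of the constructions in \cite{FS,SS}. We include a proof, since we need the membership relations between the models.

\begin{lemma}\label{L.filtration}
Assume $(*)_\kappa$. Let $\lambda\le\kappa$ be a cardinal of uncountable cofinality, let $x\in\cH_\theta$, and let $Y\subseteq\cH_\theta$ have size at most $\lambda$. There is a sequence $(N_\nu)_{\nu<\zeta}$ of good models of size $\aleph_1$, with $\zeta<\lambda^+$, such that
\begin{enumerate}
\item\label{f.1} $x$ and $(N_\xi)_{\xi<\nu}$ belong to $N_\nu$ for every $\nu<\zeta$,
\item\label{f.2} $\bigcup_{\xi<\nu}N_\xi$ is $\sigma$-stacked over $x$ for every $\nu<\zeta$,
\item\label{f.3} $\bigcup_{\nu<\zeta}N_\nu$ is a good model of size at most $\lambda$ that includes $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\lambda$. If $\lambda=\aleph_1$, a single model suffices by CH. Otherwise we concatenate \emph{blocks}, that is, sequences provided by the lemma for smaller cardinals. The parameter used for each block codes $x$ and the concatenation of the earlier blocks, which ensures \eqref{f.1}. For \eqref{f.2} we use the following observation.
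\begin{itemize}
\item[$(\dagger)$] Let $\vec P=(P_n)_{n\in\bbN}$ be an increasing sequence of good models containing $x$. If $U$ is $\sigma$-stacked over $(x,\vec P)$, then $U\cup\bigcup_nP_n$ is $\sigma$-stacked over $x$.
\end{itemize}
To see this, put $P_n$ in front of the $n$-th stack for $U$.

Suppose first that $\lambda$ is not the successor of a cardinal of countable cofinality. Write $Y=\bigcup_{\alpha<\cf\lambda}Y_\alpha$ with $|Y_\alpha|<\lambda$. Choose the $\alpha$-th block so that its union $M_\alpha$ has size less than $\lambda$ and includes $Y_\alpha$ and $M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta$. If $\alpha>0$, then $M_{<\alpha}$ is the union of an increasing sequence $\vec P$ of good models, which can be taken constant unless $\cf\alpha=\omega$. We add $\vec P$ to the parameter of the block. Then \eqref{f.2} follows from $(\dagger)$, and \eqref{f.3} holds because $\cf\lambda>\omega$.

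Now let $\lambda=\mu^+$ with $\cf\mu=\omega$. Fix regular uncountable cardinals $\mu_n$ increasing to $\mu$ and a $\square_\mu$-sequence $(C_\alpha)$ with $|C_\alpha|<\mu$. The blocks are indexed lexicographically by $\lambda\times\bbN$. The union $M_{\alpha,n}$ of block $(\alpha,n)$ is chosen to have size at most $\mu_n$, to contain an element $y_\alpha$, and to include
\begin{itemize}
\item $M_{\alpha,n-1}$, if $n>0$,
\item $M_{\beta,n}$, if $\alpha=\beta+1$,
\item $M_{\beta,n}$ for all $\beta\in C_\alpha$, if $\alpha$ is a limit and $|C_\alpha|\le\mu_n$.
\end{itemize}
By induction on $\alpha$, if $\beta<\alpha$ then $M_{\beta,n}\subseteq M_{\alpha,n}$ for all large $n$. These models therefore form a directed family. Since $\lambda^{\aleph_0}=\lambda$, we can arrange by bookkeeping that the $y_\alpha$ list $Y$ and all countable sequences from $\bigcup_{\alpha,n}M_{\alpha,n}$. This gives \eqref{f.3}.

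For $\alpha>0$, the set $M_{<\alpha}=\bigcup_{\beta<\alpha,\,n}M_{\beta,n}$ is again the union of an increasing sequence $\vec P$ of good models. If $\cf\alpha\le\omega$, this follows from directedness. Otherwise, for each $n$ with $|C_\alpha|\le\mu_n$, the models $M_{\beta,n}$ with $\beta$ a limit point of $C_\alpha$ form a chain, by coherence of the square sequence. Its length has uncountable cofinality, so its union $P_n$ is good, and these $P_n$ increase to $M_{<\alpha}$. We add $\vec P$, and $M_{\alpha,n-1}$ if $n>0$, to the parameter of block $(\alpha,n)$. Two applications of $(\dagger)$ now give \eqref{f.2}.
\end{proof}

\section{Exchangeable arrays of germs}\label{S.arrays}

In this section a \emph{random tuple} is a random variable whose values are countable tuples in $\cX$. All events that we consider are measurable by \S\ref{S.types}.

The first lemma is an almost sure counterpart of Simon's theorem that generically stable measures in distal theories are smooth (\cite{Simon}, see also \cite{CS}). We prove it directly, by the counting argument known as backwards analysis (\cite{Seidel}).

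\begin{lemma}\label{L.one}
Let $e,a^0,a^1,\dots$ be random tuples which together are almost surely comparable. Suppose that their joint law is invariant under permutations of the $a^j$. Then, almost surely,
\[
\tp(a^0/(a^j)_{j\ge1})\vdash\tp(a^0/e).
\]
\end{lemma}

\begin{proof}
Write $A=(a^j)_{j\ge1}$ and $e=(e_l)_{l\in\bbN}$. We first show that, for each $l$, almost surely
\begin{equation}\label{eq.cut}
\tp(e_l/A\,e_{<l})\vdash\tp(e_l/A\,a^0e_{<l}).
\end{equation}
Every element of the definable closure of $A\,a^0e_{<l}$ has the form
\begin{equation}\label{eq.value}
F(e_{<l},a^{j_1},\dots,a^{j_n}),
\end{equation}
where $F$ is one of the countably many functions definable without parameters, and it uses finitely many entries of each tuple.

Fix $F$. Given $N$, consider the largest value \eqref{eq.value} which is at most $e_l$ and has $j_1,\dots,j_n\le N$. Call $j\le N$ \emph{essential} if this value exists and $j$ occurs in every tuple $(j_1,\dots,j_n)$ of indices at most $N$ that attains it. At most $n$ indices are essential, so by symmetry $0$ is essential with probability at most $n/(N+1)$. Hence, almost surely, $0$ is inessential for infinitely many $N$.

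It follows that, almost surely, for each $v\le e_l$ definable from $A\,a^0e_{<l}$ there is $w$ definable from $A\,e_{<l}$ with $v\le w\le e_l$. The same holds with the inequalities reversed. The position of $e_l$ relative to $w$ determines its position relative to $v$, and \eqref{eq.cut} follows.

By induction on $l$, \eqref{eq.cut} gives $\tp(e/A)\vdash\tp(e/A\,a^0)$. Suppose now that $a$ has the same type as $a^0$ over $A$, and let $\sigma$ be an automorphism fixing $A$ with $\sigma(a)=a^0$. Then $\sigma(e)$ has the same type as $e$ over $A$, hence over $A\,a^0$. Therefore $(a,e)$, $(a^0,\sigma(e))$ and $(a^0,e)$ all have the same type.
\end{proof}

An array of random tuples indexed by $\bbN^k$ is \emph{separately exchangeable} if its law is unchanged when a permutation of $\bbN$ is applied to any one of the $k$ coordinates of the index.

\begin{lemma}\label{L.many}
Let $(b^\bj,c_1^\bj,\dots,c_k^\bj)_{\bj\in\bbN^k}$ be a separately exchangeable, almost surely comparable array of random tuples. Suppose that, for each $i$, the tuple $c_i^\bj$ is the same for all values of the coordinate $j_i$. Then, almost surely,
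\[
\tp(b^\bz/(b^\bj)_{\bj\ne\bz})\vdash\tp(b^\bz/c_1^\bz\dots c_k^\bz).
\]
\end{lemma}

\begin{proof}
The case $k=1$ is Lemma~\ref{L.one}. For $k>1$, write the indices as $(\bi,j)$ with $\bi\in\bbN^{k-1}$, and put
\[
\beta^\bi=(b^{\bi,j})_{j\in\bbN},\qquad \gamma_l^\bi=(c_l^{\bi,j})_{j\in\bbN}\quad(l<k).
\]
By the induction hypothesis, almost surely
\begin{equation}\label{eq.rows}
\tp(\beta^\bz/(\beta^\bi)_{\bi\ne\bz})\vdash\tp(\beta^\bz/\gamma_1^\bz\dots\gamma_{k-1}^\bz).
\end{equation}
Let $a^j=(b^{\bz,j},c_1^{\bz,j},\dots,c_{k-1}^{\bz,j})$. Since $c_k^{\bz,j}$ does not vary with $j$, Lemma~\ref{L.one} shows that almost surely
\begin{equation}\label{eq.last}
\tp(a^0/(a^j)_{j\ge1})\vdash\tp(a^0/c_k^{\bz,0}).
\end{equation}

Fix an outcome at which both hold, and let $u$ have the same type as $b^{\bz,0}$ over all the other $b^{\bi,j}$. Replacing $b^{\bz,0}$ with $u$ does not change the type of $\beta^\bz$ over $(\beta^\bi)_{\bi\ne\bz}$. By \eqref{eq.rows}, it does not change the type of $\beta^\bz$ over $\gamma_1^\bz\dots\gamma_{k-1}^\bz$, and in particular it does not change the type of $a^0$ over $(a^j)_{j\ge1}$. By \eqref{eq.last}, it does not change the type of $a^0$ over $c_k^{\bz,0}$. This is the desired conclusion.
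\end{proof}

\begin{corollary}\label{C.borders}
Let $(b^\bj)_{\bj\in\bbN^k}$ be a separately exchangeable, almost surely comparable array of random tuples. For a set $P$ of positive integers let
\[
B_P=(b^\bj:\bj\in(P\cup\{0\})^k,\ \bj\ne\bz).
\]
If $P$ and $Q$ are disjoint and infinite, then almost surely $\tp(b^\bz/B_P)\vdash\tp(b^\bz/B_Q)$.
\end{corollary}

\begin{proof}
For $\bj\in(P\cup\{0\})^k$ and $\bq\in(Q\cup\{0\})^k$, let $\bq*\bj$ have $l$-th coordinate $q_l$ if $q_l\ne0$, and $j_l$ otherwise. Put $c_i^\bj=(b^{\bq*\bj}:q_i\ne0)$. This tuple does not vary with $j_i$. A permutation of $P\cup\{0\}$, extended by the identity and applied to one coordinate, commutes with $\bj\mapsto\bq*\bj$. Hence the array $(b^\bj,c_1^\bj,\dots,c_k^\bj)$, indexed by $(P\cup\{0\})^k$, is separately exchangeable. The tuples $c_1^\bz,\dots,c_k^\bz$ together list $B_Q$, so Lemma~\ref{L.many} applies.
\end{proof}

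\section{Names for elements of fields of germs}\label{S.names}

Let $\dot H$ be an $\bbA_\kappa$-name for a field of germs of continuous functions, or the canonical name for $\No(\omega_1)$, and let $H$ be its value in $V[G]$. Let $\Sigma_H$ be the set of all sections $b$ such that every entry of $b(\dot r)$ is forced to represent an element of $\dot H$. By Lemma~\ref{L.names}, every sequence in $H$ is the value of a member of $\Sigma_H$, and countably many members of $\Sigma_H$ are almost surely comparable.

For $U\in V$, let $H_U\subseteq H$ be the set of entries of the values of the sections in $\Sigma_H\cap U$. If $M$ is a good model containing $\kappa$ and $\dot H$, then $M[G]$ is an elementary submodel of $\cH_\theta^{V[G]}$ with the same ordinals as $M$, and $H_M=H\cap M[G]$.

If $b$ is a section with support $S$ and $p\colon S\to\kappa$ is injective, let $pb$ be the section $z\mapsto b(z\circ p)$, with support $p[S]$.

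\begin{definition}
Let $S_1,\dots,S_k\subseteq S\subseteq\kappa$. A \emph{grid} over $(S;S_1,\dots,S_k)$ is a family of maps $p_\bj\colon S\to\kappa$, for $\bj\in\bbN^k$, such that $p_\bz$ is the identity and
\begin{equation}\label{eq.grid}
p_\bj(s)=p_{\bj'}(s')\iff s=s'\text{ and }j_i=j_i'\text{ for all $i$ with }s\notin S_i.
\end{equation}
\end{definition}

The joint law of a family of sections of the form $pb$ depends only on $b$ and on the pattern of equalities between the values of the maps $p$. Thus $(p_\bj b)_\bj$ is separately exchangeable for every grid.

\begin{lemma}\label{L.grid}
Let $M_1,\dots,M_k$ be a stack over $(\kappa,\dot H)$ and let $b\in\Sigma_H$ have support $S$. There is a grid $(p_\bj)$ over $(S;S\cap M_1,\dots,S\cap M_k)$ such that
\[
p_\bj b\in\Sigma_H\cap(M_1\cup\dots\cup M_k)\quad\text{for all }\bj\ne\bz.
\]
\end{lemma}

\begin{proof}
We add the coordinates in the order $i=k,k-1,\dots,1$, starting from the identity map. Suppose that $(p_\bj)$ is a grid as required for the stack $M_{i+1},\dots,M_k$, and that in addition
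\begin{equation}\label{eq.member}
p_\bj(s)\in M_l\iff s\in M_l\qquad(l\le i).
\end{equation}
Let $D$ be the union of the ranges of the $p_\bj$ and fix a bijection $d\colon\bbN\to D$. Let $Z$ be the set of injections $d'\colon\bbN\to\kappa$ for which $q=d'\circ d^{-1}$ has the following two properties:
\begin{itemize}
\item $(q\circ p_\bj)b\in\Sigma_H$ for all $\bj$,
\item $q(t)\in M_l$ if and only if $t\in M_l$, for all $t\in D$ and $l<i$.
\end{itemize}
The sections $(d^{-1}\circ p_\bj)b$ and the sets $d^{-1}[M_l]$ are coded by a single real. The set $Z$ is definable from this real, $\kappa$, $\Sigma_H$ and $M_1,\dots,M_{i-1}$, so $Z\in M_i$. Clearly $d\in Z$.

Let $I=d^{-1}[M_i]$, so that $d\restriction I\in M_i$. We choose recursively $d_1,d_2,\ldots\in Z\cap M_i$ such that $d_j$ agrees with $d$ on $I$, and $d_j[\bbN\setminus I]$ avoids the ranges of $d_1,\dots,d_{j-1}$. This is possible by elementarity, because those ranges are included in $M_i$ and so $d$ itself meets the requirements.

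Let $q_0$ be the identity on $D$, and let $q_j=d_j\circ d^{-1}$ for $j\ge1$. For $j\ge 1$ the range of $q_j$ is included in $M_i$. It follows that $q_j(t)=q_{j'}(t')$ if and only if $t=t'$ and either $j=j'$ or $t\in M_i$. By \eqref{eq.member} with $l=i$, the maps $p_{j,\bj}=q_j\circ p_\bj$ form a grid for the stack $M_i,\dots,M_k$. They satisfy \eqref{eq.member} for $l<i$. All sections $p_{j,\bj}b$ are in $\Sigma_H$, and those with $j\ne0$ belong to $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.types}]
Let the given tuple be the value of $b\in\Sigma_H$, with support $S$. Take a grid $(p_\bj)$ as in Lemma~\ref{L.grid} and put $B=(p_\bj b)_{\bj\ne\bz}$. The value of $B$ lists a countable subset of $H_{M_1}\cup\dots\cup H_{M_k}$. By Lemma~\ref{L.names}, it suffices to prove that for all sections $c_i\in\Sigma_H\cap M_i$, where $1\le i\le k$, we have
\begin{equation}\label{eq.goal}
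\tp(b/B)\vdash\tp(b/c_1\dots c_k)\quad\text{almost surely.}
\end{equation}

The $c_i$ may depend on the coordinates used by $B$, so we pass through a second grid. Let $T$ be the union of the ranges of the $p_\bj$ and the supports of the $c_i$. Regard $(b,c_1,\dots,c_k)$ as one member of $\Sigma_H$ with support $T$, and let $(q_\bj)$ be a grid for it given by Lemma~\ref{L.grid}. The array $(q_\bj b,q_\bj c_1,\dots,q_\bj c_k)_\bj$ is separately exchangeable and almost surely comparable. Since the support of $c_i$ is included in $M_i$, the random tuple $q_\bj c_i$ does not vary with $j_i$. With $B'=(q_\bj b)_{\bj\ne\bz}$, Lemma~\ref{L.many} gives
\begin{equation}\label{eq.second}
\tp(b/B')\vdash\tp(b/c_1\dots c_k)\quad\text{almost surely.}
\end{equation}

It remains to compare the two grids. By \eqref{eq.grid}, $q_{\bj'}(s')\in T$ only if $q_{\bj'}(s')=s'$. Hence, for $s,s'\in S$,
\[
p_\bj(s)=q_{\bj'}(s')\iff s=s'\text{ and }j_i=j_i'=0\text{ for all $i$ with }s\notin M_i.
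\]
Let $P$ and $Q$ be disjoint infinite sets of positive integers. The same pattern of equalities holds between the parts of the grid $(p_\bj)$ indexed by $(P\cup\{0\})^k$ and by $(Q\cup\{0\})^k$. After reindexing, $(b,B,B')$ therefore has the same law as $(b,B_P,B_Q)$, where $B_P$ and $B_Q$ are formed from the array $(p_\bj b)_\bj$. By Corollary~\ref{C.borders}, almost surely $\tp(b/B)\vdash\tp(b/B')$. Together with \eqref{eq.second} this proves \eqref{eq.goal}.
\end{proof}

\begin{corollary}\label{C.stacked}
If $U$ is $\sigma$-stacked over $(\kappa,\dot H)$, then for every countable tuple $b$ in $H$ there is a countable $B\subseteq H_U$ such that $\tp(b/B)\vdash\tp(b/H_U)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T.types} to each of the countably many stacks and take the union of the resulting sets.
\end{proof}

We also recover a version of Kunen's theorem on chains of length $\omega_2$ (\cite{Kunen}).

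\begin{corollary}\label{C.short}
Suppose that CH holds in $V$ and that $H$ is real closed. Then every subset of $H$ has cofinality and coinitiality at most $\aleph_1$.
\end{corollary}

\begin{proof}
Otherwise $H$ contains a strictly increasing sequence $(h_\xi)_{\xi<\omega_2}$. Let $M$ be a good model of size $\aleph_1$ containing $\kappa$, $\dot H$ and a name for this sequence. The ordinal $\delta=M\cap\omega_2$ has cofinality $\omega_1$, and $h_\delta\notin H_M$. By Theorem~\ref{T.types} there is a countable real closed subfield $B\subseteq H_M$ with $\tp(h_\delta/B)\vdash\tp(h_\delta/H_M)$.

By elementarity, each element of $B$ below $h_\delta$ is below $h_\xi$ for some $\xi<\delta$. Hence some $h_\xi$ with $\xi<\delta$ has the same type as $h_\delta$ over $B$. It cannot have the same type over $H_M$, because it belongs to $H_M$. This is a contradiction.
\end{proof}

\section{Isomorphic and non-isomorphic maximal Hardy fields}\label{S.Hardy}

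\subsection{From countably generated types to isomorphisms}

\begin{proof}[Proof of Theorem~\ref{T.unique}]
Since $\kappa^{\aleph_0}=\kappa$, the algebra $\bbA_\kappa$ forces $2^{\aleph_0}=\kappa$. Let $\dot H$ be a name for a rich Hardy field and let $\dot K$ be the canonical name for $\No(\omega_1)$. By Theorem~\ref{T.rich}, it suffices to show that their values $H$ and $K$ are isomorphic. Fix a name $\dot\lhd$ for a well-ordering of the set of partial maps from $H$ to $K$.

Apply Lemma~\ref{L.filtration} with $\lambda=\kappa$, $x=(\kappa,\dot H,\dot K,\dot\lhd)$ and $Y=\Sigma_H\cup\Sigma_K$. For $\nu\le\zeta$ put $U_\nu=\bigcup_{\xi<\nu}N_\xi$. In $V[G]$, let $E_\nu\subseteq H$ and $F_\nu\subseteq K$ be the subfields generated by $H_{U_\nu}$ and $K_{U_\nu}$. They are differential subfields, since each $H_{N_\xi}$ and each $K_{N_\xi}$ is one. Moreover $E_\zeta=H$ and $F_\zeta=K$.

We define an increasing sequence of elementary bijections $f_\nu\colon E_\nu\to F_\nu$. Let $f_0$ be the identity of $\bbQ$, take unions at limits, and let $f_{\nu+1}$ be the $\lhd$-least elementary bijection $E_{\nu+1}\to F_{\nu+1}$ that extends $f_\nu$. We have to show that such a bijection exists, and then $f_\zeta$ is the required isomorphism.

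Fix $\nu<\zeta$ for which $f_\nu$ is defined. This map is definable from $x$, $G$ and $(N_\xi)_{\xi<\nu}$, so $f_\nu\in N_\nu[G]$. Call $f\supseteq f_\nu$ \emph{small} if it is an elementary bijection between differential subfields of $H$ and $K$ which are countably generated over $E_\nu$ and $F_\nu$.

\begin{claim}
If $f$ is small with domain $E$ and $h\in H$, then $f$ extends to a small map on the differential field $E\langle h\rangle$ generated by $E$ and $h$. The same holds with the roles of $H$ and $K$ exchanged.
\end{claim}

\begin{proof}
For $\nu=0$ this is Corollary~\ref{C.homogeneous}, so let $\nu>0$. Let $a$ be a countable tuple, closed under derivation, that generates $E$ over $E_\nu$, and let $b=(a,h,h',h'',\dots)$. By Corollary~\ref{C.stacked}, there is a countable $B\subseteq H_{U_\nu}$ such that $\tp(b/B)\vdash\tp(b/H_{U_\nu})$.

By Corollary~\ref{C.homogeneous}, the restriction of $f$ to $B$ and $a$ extends to an elementary map sending $h$ to some $g\in K$. The tuple $(f(a),g,g',g'',\dots)$ then realizes the image of $\tp(b/B)$ under $f$. Since $f$ preserves the implications in \eqref{eq.implies}, this tuple realizes the image of $\tp(b/H_{U_\nu})$. Therefore $f$ extends to an embedding $\tilde f\colon E\langle h\rangle\to K$ of ordered differential fields with $\tilde f(h)=g$.

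To see that $\tilde f$ is elementary we use Theorem~\ref{T.QE}. The valuation is preserved, since it is determined by the order. By Corollary~\ref{C.short} and elementarity, $H_{N_0}$ contains a cofinal subset of $\Lambda(H)$ and a coinitial subset of $H\setminus\Lambda(H)$. Also $H_{N_0}\subseteq E$. Let $u\in E\langle h\rangle$. If $u\in\Lambda(H)$, then $u\le v$ for some $v\in E\cap\Lambda(H)$, and so $\tilde f(u)\le f(v)\in\Lambda(K)$. If $u\notin\Lambda(H)$, then $u\ge v$ for some $v\in E\setminus\Lambda(H)$, and so $\tilde f(u)\ge f(v)\notin\Lambda(K)$. As $\Lambda(K)$ is downward closed, $\tilde f$ preserves $\Lambda$ and its complement. The same argument applies to $\Omega$.

All results used here hold equally for $K$, which gives the second assertion.
\end{proof}

In $V$, enumerate $\Sigma_H\cap N_\nu$ and $\Sigma_K\cap N_\nu$ in type $\omega_1$. Evaluating these sections gives enumerations $(h_\xi)_{\xi<\omega_1}$ of $H_{N_\nu}$ and $(k_\xi)_{\xi<\omega_1}$ of $K_{N_\nu}$. Since $N_\nu$ is countably closed in $V$, their proper initial segments belong to $N_\nu[G]$.

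Starting from $f_\nu$, build a continuous increasing $\omega_1$-sequence of small maps. At step $\xi$ adjoin $h_\xi$ to the domain and then $k_\xi$ to the range, each time taking the $\lhd$-least extension as in the Claim. Each of these maps is definable from parameters in $N_\nu[G]$. Hence the image of $h_\xi$ lies in $K\cap N_\nu[G]=K_{N_\nu}$, and the preimage of $k_\xi$ lies in $H_{N_\nu}$. The union of the sequence is thus an elementary bijection from $E_{\nu+1}$ onto $F_{\nu+1}$.
\end{proof}

\subsection{Prescribing the cofinality}
We use Sj\"odin's theorem that every continuous germ is dominated by a germ lying in some Hardy field (\cite{Sjodin}). The following lemma is essentially due to Boshernitzan \cite{Bosh}. We write $\exp_n$ for the $n$-th iterate of the exponential.

\begin{lemma}\label{L.large}
Let $H$ be a Hardy field bounded above by a continuous germ $\varphi$ with $\varphi(t)\ge t$. Suppose that $y$ lies in some Hardy field and that $y>\exp_n\varphi$ for all $n$. Then $H$ and $y$ generate a Hardy field.
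\end{lemma}

\begin{proof}
Call a germ \emph{large} if it exceeds every $\exp_n\varphi$. Let $u$ be a large element of a Hardy field and let $v=u'/u$. The germ $v$ is eventually monotone, and it is eventually positive and increasing because $(\log u(t))/t\to\infty$. Thus $\log u(t)\le C+tv(t)$ eventually, for some constant $C$, and so $v$ is large. Moreover $v^m<u$ for all $m\ge1$. Otherwise we would have $(u^{-1/m})'\le-1/m$ eventually, which is impossible for a positive function.

Let $y_0=y$ and $y_{n+1}=y_n'/y_n$. We have shown that $y_n>y_{n+1}^m>H$ for all $n\ge 0$ and $m\ge1$. In a nonzero polynomial in the $y_n$ over $H$, the lexicographically leading term therefore dominates the others, so its value is eventually nonzero. The ring $H[y_0,y_1,\dots]$ is closed under differentiation, and its field of fractions is a Hardy field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.many}]
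Let $\bbD_\lambda$ be the finite support iteration of Hechler forcing of length $\lambda$. Force with the finite support product of the $\bbD_\lambda$, over all regular uncountable $\lambda\le\kappa$. The factors have Knaster's property, so the product is ccc, and counting names shows that it forces $2^{\aleph_0}=\kappa$.

Fix $\lambda$. Let $V_\alpha$ be the extension by the first $\alpha$ steps of $\bbD_\lambda$, and let $d_\alpha\in V_{\alpha+1}$ be the next Hechler real. The family $(d_\alpha)_{\alpha<\lambda}$ is unbounded in the final model. Indeed, any $g\in\bbN^\bbN$ lies in $V_\alpha[G']$ for some $\alpha<\lambda$, where $G'$ is the generic filter on the other factors. Then $d_\alpha$ is generic over $V_\alpha[G']$ for the Hechler poset of $V_\alpha$, so it exceeds $g$ infinitely often.

In $V_{\alpha+1}$ choose a continuous increasing $\varphi_\alpha$ with $\varphi_\alpha(t)\ge t$ and $\varphi_\alpha(n)\ge d_\alpha(n)$ for all $n$. It dominates every continuous germ coded in $V_\alpha$. By Sj\"odin's theorem in $V_{\alpha+1}$, choose a germ $y_\alpha$ in a Hardy field which exceeds all $\exp_n\varphi_\alpha$. Comparability of the derivatives of $y_\alpha$ is absolute, so $y_\alpha$ still lies in a Hardy field in the final model.

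By induction and Lemma~\ref{L.large}, for each $\alpha\le\lambda$ the germs $y_\beta$ with $\beta<\alpha$ generate a Hardy field, all of whose elements are coded in $V_\alpha$. Extend the last of these fields to a maximal Hardy field $H$. The sequence $(y_\alpha)_{\alpha<\lambda}$ is strictly increasing and no continuous germ bounds it. Since $H$ is linearly ordered, it has cofinality $\lambda$.
\end{proof}

Corollary~\ref{C.independent} follows, since in this model there are maximal Hardy fields of cofinalities $\aleph_1$ and $\aleph_2$.

\section{Concluding remarks}\label{S.concluding}

\subsection*{The ground model}
The assumption $(*)_\kappa$ holds for the measurable cardinal of $L[U]$. By Theorem~\ref{T.unique} and \cite{RVM}, uniqueness of maximal Hardy fields is therefore consistent with a real-valued measurable continuum, relative to a measurable cardinal. Square sequences were used only in Lemma~\ref{L.filtration}.

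\begin{question}
Assume CH. Does every measure algebra force that all maximal Hardy fields are isomorphic?
\end{question}

\subsection*{Martin's Axiom}
By Lemma~\ref{L.large} and Sj\"odin's theorem, a maximal Hardy field is unbounded, so its cofinality is at least the bounding number $\mathfrak b$. If $\mathfrak b>\aleph_1$, then no maximal Hardy field is isomorphic to $\No(\omega_1)$. This does not decide whether they are isomorphic to each other.

\begin{question}
Does $\mathfrak b>\aleph_1$, or Martin's Axiom with the negation of CH, imply that there are non-isomorphic maximal Hardy fields?
\end{question}

\end{document}
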